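# The proximal stochastic subgradient method on difference-of-convex expected costs: convergence for arbitrary distributions and a dimension-dependent stepsize threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the proximal stochastic subgradient method, with one sample per iteration, for expected costs whose integrand is a difference of convex (DC) functions on $\mathbb R^d$. This class contains upper-$C^2$ and weakly convex integrands, as well as ReLU networks differentiated by backpropagation. For stepsizes of order $k^{-\varrho}$ with $1-\frac1{36d}<\varrho\le1$, we prove that, almost surely on bounded trajectories, the objective values converge and every accumulation point is stationary. The distribution is arbitrary up to moment conditions, and no Sard, definability or Kurdyka–Łojasiewicz hypothesis is made. The range of exponents has the right order: for $\frac12\le\varrho\le1-\frac{16}{d-10}$ both conclusions can fail, even without noise. In particular, the Robbins–Monro conditions are not sufficient. The main tool is a quantitative chain rule for DC functions along discrete paths. We also show that the worst average increase of the objective over $N$ subgradient steps, taken over all dimensions, has exact order $1/\ln^2N$.

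## 1 Introduction

Consider the stochastic program

$$\min_{x\in\mathbb R^d}\ \Phi(x):=\mathbf E_\varphi(x)+\psi(x),\qquad \mathbf E_\varphi(x):=\int_\Xi\varphi(\xi,x)\,d\mu(\xi),\tag{$\mathcal P$}$$

where the law $\mu$ is accessible only through samples, and neither the loss $\varphi(\xi,\cdot)$ nor the regularizer $\psi$ need be smooth or convex. The standard method draws one sample, moves against a subgradient of the sampled loss, and applies the proximal mapping of $\psi$. A user chooses $\varphi$ and $\psi$, but not $\mu$. We therefore ask whether this method approaches stationary points *for every law of the data*.

**Related work.** The answer is positive for smooth costs [5] and for weakly convex ones [10, 16]. Atenas, Jofré, Pérez-Aros and Torregrosa-Belén [3], whose paper is our starting point, treat the opposite class of upper-$C^2$ integrands. For a general law they prove convergence of the values and stationarity of accumulation points. Their method reevaluates a growing sample at each iteration and performs a line search.

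Each of these classes allows kinks of only one sign, whereas the loss of a ReLU network has both. Taking sums of the two classes leads to DC functions. Stochastic DC algorithms such as [15] require an explicit decomposition and the solution of convex subproblems, so they do not explain the behavior of the plain method.

**The Sard condition in nonsmooth optimization.** Beyond these classes, the analysis compares the iterates with a differential inclusion [4, 7, 11, 12]. It requires the *weak Sard condition*: the set of stationary values has empty interior. Like the Kurdyka–Łojasiewicz (KL) inequality, this condition holds for functions definable in an o-minimal structure. For semialgebraic objectives, stratifications also yield convergence of deterministic iterates [14] and rates [8].

However, the weak Sard condition does not survive integration (Remark 2.4). The closest result to ours is due to Bolte, Le and Pauwels [6]. For a general law they obtain stationarity only of the *essential* accumulation points, near which the iterates spend a positive fraction of the time. Their full conclusion needs a definable density. Ríos-Zertuche [18] showed that, for general path-differentiable functions, the values may oscillate and accumulation points may be nonstationary.

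**Our contribution.** We remove the Sard condition for all DC expected costs, and show that its removal necessarily restricts the stepsizes $\gamma_k\asymp k^{-\varrho}$.

- Theorem 3.1 gives almost sure convergence of the values and stationarity of *all* accumulation points when $1-\frac1{36d}<\varrho\le1$. Thus $\gamma_k\asymp1/k$ works in every dimension. To our knowledge, this is the first such guarantee for the expected loss of ReLU networks under an arbitrary compactly supported law.
- Theorem 4.1 shows that both conclusions fail for some DC function when $\frac12\le\varrho\le1-\frac{16}{d-10}$. The critical exponent is therefore $1-\Theta(1/d)$, whereas every $\varrho\in(\frac12,1]$ works for smooth or weakly convex costs.
- Theorem 4.5 gives a finite-horizon descent inequality that involves only Lipschitz constants, together with lower bounds. Its dimension-free error term is optimal up to an absolute constant.

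The positive results in fixed dimension rest on Lemma 2.5, which replaces stratification by a volume argument in the space of subgradients.

**Organization of the paper.** Section 2 introduces DC integrands and proves the chain rule. Section 3 analyzes the algorithm. Section 4 contains the counterexample and the finite-horizon estimates, and Section 5 lists open questions.

## 2 Preliminaries of variational and stochastic analysis

### 2.1 Elements from nonsmooth analysis

We write $\mathbb B_r$ for the open ball of radius $r$ about the origin and $\partial f$ for the Clarke subdifferential [9]. The indicator and the normal cone of a closed convex set $X$ are $\iota_X$ and $N_X$. A function is *DC* if it equals $g-h$ with $g,h$ finite and convex. In that case $\partial(g-h)\subseteq\partial g-\partial h$.

For convex $g$, the inclusion $u\in\partial_\varepsilon g(x)$ means that $g(y)\ge g(x)+\langle u,y-x\rangle-\varepsilon$ for all $y$. If $g$ is $L$-Lipschitz on $\mathbb R^d$, then such a vector has norm at most $L$, and

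$$\partial g(x')\subseteq\partial_{2L\|x'-x\|}\,g(x).\tag{1}$$

A convex Lipschitz function on $\mathbb B_r$ extends to a convex function on $\mathbb R^d$ with the same Lipschitz constant.

We use Whitney's extension theorem in the following form [19, Ch. VI]. Let $S\subset\mathbb R^p$ be compact. Suppose that $F:S\to\mathbb R$ and $P:S\to\mathbb R^p$ satisfy, for all $z,z'\in S$,

$$|F(z')-F(z)-\langle P(z),z'-z\rangle|\le C\|z'-z\|^2,\qquad\|P(z')-P(z)\|\le C\|z'-z\|.\tag{2}$$

Then $F$ extends to a function on $\mathbb R^p$ whose gradient is Lipschitz and equals $P$ on $S$.

### 2.2 DC integrands

**Definition 2.1.** Let $\varphi:\Xi\times\mathbb R^d\to\mathbb R$ and $v:\Xi\times\mathbb R^d\to\mathbb R^d$ be measurable, with $\varphi(\cdot,0)\in L^1_\mu$. We call $\varphi$ a *DC integrand with oracle $v$* if, for every $r>0$, there are $\ell\in L^1_\mu$, $\kappa\in L^2_\mu$ and measurable $g,h:\Xi\times\mathbb B_r\to\mathbb R$ with the following properties. The functions $g_\xi:=g(\xi,\cdot)$ and $h_\xi:=h(\xi,\cdot)$ are convex and $\ell(\xi)$-Lipschitz, and on $\mathbb B_r$

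$$\varphi_\xi=g_\xi-h_\xi,\qquad v(\xi,x)\in\partial g_\xi(x)-\partial h_\xi(x),\qquad\|v(\xi,x)\|\le\kappa(\xi).$$

The *mean oracle* is $V(x):=\int_\Xi v(\xi,x)\,d\mu(\xi)$.

We normalize $h_\xi(0)=0$, so that $\mathbf E_g$ and $\mathbf E_h$ are finite, convex and Lipschitz on $\mathbb B_r$. The algorithm never uses $g$ or $h$.

The upper-$C^2$ integrands of [3], with any measurable selection of Clarke subgradients, satisfy the definition with $g_\xi$ a multiple of $\|\cdot\|^2$. The definition is also stable under sums and changes of sign.

**Lemma 2.2.** *On $\mathbb B_r$ we have $V\in\partial\mathbf E_g-\partial\mathbf E_h$. In particular, $V=\nabla\mathbf E_\varphi$ almost everywhere.*

*Proof.* For every direction $z$ we have $\langle v(\xi,x),z\rangle\le g_\xi'(x;z)+h_\xi'(x;-z)$. Dominated convergence gives $\langle V(x),z\rangle\le\mathbf E_g'(x;z)+\mathbf E_h'(x;-z)$. The right-hand side is the support function of the compact convex set $\partial\mathbf E_g(x)-\partial\mathbf E_h(x)$. The last claim holds because convex functions are differentiable almost everywhere. ∎

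The next statement is Hartman's composition theorem [13], with the oracle carried along.

**Proposition 2.3 (backpropagation).** *Let $\Xi\subset\mathbb R^p$ be a bounded Borel set, and let $f_1,\dots,f_{d+p}$ be the coordinates of $(x,\xi)$, with $v_i=\nabla_xf_i$. For $d+p<i\le m$, put*

$$f_i=\sigma_i(f_1,\dots,f_{i-1}),\qquad v_i=\sum_{j<i}s_{ij}(f_1,\dots,f_{i-1})\,v_j,$$

*where $\sigma_i$ is DC and $(s_{ij})_j$ is a Borel selection of $\partial\sigma_i$. Then $f_m$ is a DC integrand with oracle $v_m$ for every law $\mu$ on $\Xi$.*

*Proof.* Suppose inductively that, for $j<i$, we have $f_j=g_j-h_j$ and $v_j=a_j-b_j$ on $\mathbb B_r$. Here $a_j\in\partial g_j$ and $b_j\in\partial h_j$, and all bounds and Lipschitz constants are uniform in $\xi$. Write $f=(f_j)_{j<i}$.

Let $\sigma$ be convex, and $\Lambda$-Lipschitz on an open ball containing the range of $f$. Set $\tilde h=\Lambda\sum_j(g_j+h_j)$ and $\tilde g=\sigma(f)+\tilde h$. For $s\in\partial\sigma(f(x))$,

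$$\begin{aligned}\tilde g(y)-\tilde g(x)&\ge\sum_j(\Lambda+s_j)\big(g_j(y)-g_j(x)\big)+\sum_j(\Lambda-s_j)\big(h_j(y)-h_j(x)\big)\\&\ge\Big\langle\sum_js_jv_j+\Lambda\sum_j(a_j+b_j),\,y-x\Big\rangle.\end{aligned}$$

Hence $\tilde g$ is convex and $\sum_js_jv_j\in\partial\tilde g(x)-\partial\tilde h(x)$. Apply this to the two convex parts of $\sigma_i$ and subtract. ∎

Convex functions are DC, and so are $C^2$ functions [13]. The proposition therefore covers networks of any depth built from products, ReLU, max-pooling, sigmoids and softmax, with the square, hinge or logistic loss.

**Remark 2.4.** The weak Sard condition already fails for $\varphi(\xi,x)=\xi_0\sum_{i=1}^4\max\{x_i-\xi_1,0\}$. For $a_n\in\{0,1\}$, prescribe the value $\sum_{n\ge1}a_n5^{-n}$ and the derivative $0$ at the point $\sum_{n\ge1}a_n5^{-n/2}$. These data satisfy (2), so they extend to a function $w$ with Lipschitz derivative, which we may take to be supported in some interval $(-R,R)$.

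If $\xi_1$ is uniform on this interval and $\xi_0=2Rw''(\xi_1)$, then $\mathbf E_\varphi(x)=\sum_{i=1}^4w(x_i)$. The stationary values of this function contain $[0,1]$.

### 2.3 An approximate chain rule for sequences

A sequence can cross a kink at every step, so the linearization errors of single steps may add up to a fixed fraction of its length. The next lemma shows that a suitable grouping of the steps makes the total error sublinear.

**Lemma 2.5.** *Let $g,h$ be convex and $L$-Lipschitz on $\mathbb R^d$, let $f=g-h$, and let $\delta>0$. Suppose that $y_0,\dots,y_N$ satisfy $\|y_{i+1}-y_i\|\le\delta$, and let $u_i\in\partial_{L\delta}g(y_i)$ and $w_i\in\partial_{L\delta}h(y_i)$. For an interval $I=[a,b]$ with integer endpoints, set $U_I=\operatorname{conv}\{u_a,\dots,u_b\}$ and $W_I=\operatorname{conv}\{w_a,\dots,w_b\}$, and define*

$$\operatorname{err}(I):=\max_{\nu\in U_I-W_I}\big|f(y_b)-f(y_a)-\langle\nu,y_b-y_a\rangle\big|.$$

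*Then $[0,N]$ can be cut into consecutive intervals $I$ with integer endpoints such that*

$$\sum_I\operatorname{err}(I)\le10^5d^2L\delta\,N^{1-\frac1{12d}}.$$

The proof uses volume to measure progress, as cutting-plane methods do [17]. Passing directly from a first visit to a last visit is reminiscent of the treatment of strata in [8, 14].

*Proof.* By rescaling, assume $L=\delta=1$. Put $s=\lfloor N^{1/(36d)}\rfloor$, $m=s^6$ and $\theta=1/(2s)$. To each interval attach a convex body and a norm:

$$K_I:=U_I+W_I+\overline{\mathbb B}_{1/m},\qquad\|z\|_I:=\max_{p,p'\in K_I}\langle p'-p,z\rangle.$$

Then $K_J\subseteq K_I$ whenever $J\subseteq I$, and

$$m^{-d}\le\frac{\operatorname{vol}K_I}{\operatorname{vol}\mathbb B_1}\le3^d,\qquad\|z\|_I\le6\|z\|.\tag{3}$$

*Step 1: the error of a subinterval.* Let $[a,b]\subseteq I$ and $z=y_b-y_a$. We have

$$\langle u_a,z\rangle-1\le g(y_b)-g(y_a)\le\langle u_b,z\rangle+1,$$

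and likewise for $h$. Widths add under Minkowski sums, so

$$\operatorname{err}([a,b])\le\|y_b-y_a\|_I+2.\tag{4}$$

*Step 2: subintervals with large bodies form few classes.* Let $I$ have length $|I|\ge m$. Cut it into $m$ *children* whose lengths differ by at most one. Each has length at most $n:=2|I|/m$, and $n\ge2$. Call a child $J$ *heavy* if $\operatorname{vol}K_J\ge\theta\operatorname{vol}K_I$, and *light* otherwise. Let $y_J$ be the point indexed by the left endpoint of $J$.

Take two children $J,J'$ and put $z=y_{J'}-y_J$. For $i\in J$ and $i'\in J'$, the subgradient inequalities give $\langle u_{i'}-u_i,y_{i'}-y_i\rangle\ge-2$. Hence $\langle u_{i'}-u_i,z\rangle\ge-2-4n$, and the same holds for $w$. Since $2\|z\|/m\le n$, we obtain

$$\langle p'-p,z\rangle\ge-11n\qquad\text{for all }p\in K_J,\ p'\in K_{J'}.$$

If $z\ne0$, the set $K_J\cap K_{J'}$ thus lies in a slab orthogonal to $z$ of thickness $11n/\|z\|$.

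Every section of $K_I$ orthogonal to $z$ has $(d-1)$-volume at most $d\operatorname{vol}(K_I)\|z\|/\|z\|_I$. Indeed, $K_I$ contains the two cones joining the section to a maximizer and a minimizer of $\langle\cdot,z\rangle$. Consequently,

$$\frac{\operatorname{vol}(K_J\cap K_{J'})}{\operatorname{vol}K_I}\le\frac{11dn}{\|z\|_I}.\tag{5}$$

Set $\rho=22dn/\theta^2$. Choose a maximal family $J_1,\dots,J_M$ of heavy children whose points $y_{J_i}$ are more than $\rho$ apart in $\|\cdot\|_I$. Let $\Sigma=\sum_i\operatorname{vol}K_{J_i}/\operatorname{vol}K_I$, so that $\Sigma\ge M\theta$. Applying the Cauchy–Schwarz inequality to $\sum_i\mathbb 1_{K_{J_i}}$ on $K_I$, and using (5), gives

$$\Sigma^2\le\Sigma+M^2\theta^2/2\le\Sigma+\Sigma^2/2.$$

Thus $M\le2/\theta$. By maximality, the heavy children can be divided into at most $2/\theta$ classes, such that the points $y_J$ in each class are at most $2\rho$ apart in $\|\cdot\|_I$.

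*Step 3: covering the heavy children.* Scan the children from left to right. At the first heavy child not yet covered, select the interval from its left endpoint to the right endpoint of the last child in its class. Resume the scan from there. Each class is used at most once, and every uncovered child is light.

By (3) and (4), each selected interval has error at most $2\rho+6n+2\le46dn/\theta^2$. The total error of the selected intervals is therefore at most

$$92\,dn/\theta^3=1472\,d\,|I|/s^3.\tag{6}$$

*Step 4: recursion.* Apply Step 3 to $[0,N]$, then to each uncovered child, and so on. Since $N\ge m^{6d}$, an interval reached at depth $t\le6d$ has length at least $m^{6d-t}$. Its body has volume at most $\theta^t3^d\operatorname{vol}\mathbb B_1$. Because $\theta^{6d}3^d<m^{-d}$, inequality (3) shows that no interval is reached at depth $6d$.

The selected intervals therefore partition $[0,N]$. The intervals processed at any one depth have total length at most $N$. Summing (6) over the $6d$ depths and using $s^{-3}\le8N^{-1/(12d)}$ completes the proof. ∎

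## 3 Proximal stochastic subgradient algorithm

**Assumption 1 (on problem $\mathcal P$).** The function $\varphi$ is a DC integrand with oracle $v$. The regularizer is $\psi=\psi_0+\iota_X$, where $\psi_0=\psi_1-\psi_2$ is DC and $X$ is nonempty, closed and convex.

This includes the $\ell_1$, $\ell_1-\ell_2$, MCP and SCAD penalties.

> **Algorithm 1.** Fix $x^1\in X$. For $k=1,2,\dots$:
>
> 1. Draw $\xi_k\sim\mu$ independently of the past, and set $v^k=v(\xi_k,x^k)$.
> 2. Choose $x^{k+1}\in\operatorname{prox}_{\gamma_k\psi}(x^k-\gamma_kv^k)$, that is, a minimizer of $\psi(x)+\langle v^k,x\rangle+\frac1{2\gamma_k}\|x-x^k\|^2$.

**Assumption 2 (on Algorithm 1).** The stepsizes are deterministic and satisfy

$$c_1k^{-\varrho}\le\gamma_k\le c_2k^{-\varrho}\tag{7}$$

for some $c_1,c_2>0$. The minimizer in Step 2 exists and is chosen as a measurable function of $\xi_1,\dots,\xi_k$.

### 3.1 Subsequential convergence analysis

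Write $t_k=\sum_{i<k}\gamma_i$. We call $D:\mathbb R^d\rightrightarrows\mathbb R^d$ *admissible* for a trajectory if it is locally bounded, has closed graph and convex values, and satisfies $V(x^k)\in D(x^k)$ for all large $k$. The map $x\mapsto\bigcap_{\delta>0}\overline{\operatorname{conv}}\,V(x+\mathbb B_\delta)$ is always admissible.

**Theorem 3.1.** *Let Assumptions 1 and 2 hold with $1-\frac1{36d}<\varrho\le1$. Almost surely, if $(x^k)$ is bounded, then:*

1. *the sequence $\Phi(x^k)$ converges;*
2. *for each $T>0$, $\max\{\|x^l-x^k\|:t_k\le t_l\le t_k+T\}\to0$ as $k\to\infty$;*
3. *every accumulation point $\bar x$ satisfies $\Phi(\bar x)=\lim_k\Phi(x^k)$ and, for every admissible $D$,*

$$0\in D(\bar x)+\partial\psi_0(\bar x)+N_X(\bar x).$$

If $V(x)\in\partial\mathbf E_\varphi(x)$ everywhere, as for the integrands of [3], one can take $D=\partial\mathbf E_\varphi$. Backpropagation may violate this inclusion on a null set. As in [6, 7], randomization avoids that set.

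**Corollary 3.2.** *In Theorem 3.1, let $\psi=0$. Add to the vectors $v^k$ independent copies of a centered, square-integrable random vector with a Lebesgue density, however small its variance. Then, almost surely on bounded trajectories, $\mathbf E_\varphi(x^k)$ converges and every accumulation point satisfies $0\in\partial\mathbf E_\varphi(\bar x)$.*

*Proof.* Adding the perturbation $\zeta$ amounts to adding $\langle\zeta,x\rangle$ to the integrand, which changes neither $\mathbf E_\varphi$ nor $V$. Every $x^k$ with $k\ge2$ has a density. By Lemma 2.2, the map $\partial\mathbf E_\varphi$ is almost surely admissible. ∎

#### 3.1.1 Technical results for Theorem 3.1

It suffices to fix $r\in\mathbb N$ and consider trajectories contained in $\mathbb B_r$. Let $\kappa$ be given by Definition 2.1, and put

$$e^k:=(v^k-V(x^k))\,\mathbb 1_{\{x^k\in\mathbb B_r\}}.$$

The $j$-th *epoch* is the index set $\{8^j,\dots,8^{j+1}-1\}$. We cut it into $7\cdot2^j$ *blocks* of $4^j$ consecutive indices. For a block $B$, let $E_B=\sum_{k\in B}\gamma_ke^k$.

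**Lemma 3.3.** *Almost surely, the following hold.*

- *(a) For all large $j$, every block $B$ of epoch $j$ satisfies $\sum_{k\in B}\kappa(\xi_k)\le4^j(\mathbb E\kappa+1)$.*
- *(b) The sum of $\|E_B\|$ over all blocks is finite.*
- *(c) The series $\sum_k\gamma_ke^k$ and $\sum_k\gamma_k(\kappa(\xi_k)-\mathbb E\kappa)$ converge.*

*Proof.* By Chebyshev's inequality and a union bound, the inequality in (a) fails for some block of epoch $j$ with probability $O(2^j4^{-j})$. The Borel–Cantelli lemma gives (a).

The vectors $e^k$ are martingale differences with $\mathbb E\|e^k\|^2\le\mathbb E\kappa^2$. Epoch $j$ thus contributes $O(2^j\cdot2^j8^{-j\varrho})$ to $\mathbb E\sum_B\|E_B\|$. This is summable because $\varrho>2/3$, which proves (b).

The series in (c) are martingales bounded in $L^2$. ∎

Fix an outcome for which Lemma 3.3 holds and $(x^k)\subset\mathbb B_r$. Let $L_0$ be a Lipschitz constant of $\psi_0$ on $\mathbb B_r$. The optimality condition of Step 2 reads

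$$\frac{x^k-x^{k+1}}{\gamma_k}=V(x^k)+p^k+n^k+e^k,\qquad p^k\in\partial\psi_0(x^{k+1}),\quad n^k\in N_X(x^{k+1}).\tag{8}$$

Comparing $x^{k+1}$ with $x^k$ in the same subproblem, and then using (8), yields

$$\|x^{k+1}-x^k\|\le2\gamma_k\big(\kappa(\xi_k)+L_0\big),\qquad\|n^k\|\le3\big(\kappa(\xi_k)+L_0\big).\tag{9}$$

**Lemma 3.4.** *There is a sequence $\varepsilon_k\to0$ such that, for all large $k$, all $l>k$ and all $\eta\in[0,1]$,*

$$\Phi(x^l)+2\eta\|x^l-x^k\|\le\Phi(x^k)+\eta^2(t_l-t_k)+\varepsilon_k.\tag{10}$$

*Proof.* Stepsizes within one epoch differ by a bounded factor. By Lemma 3.3(a) and (9), there is a constant $R$ such that, for all large $j$, each block of epoch $j$ has two properties:

- the path traveled during the block has length at most $\delta_j:=R\,4^j8^{-j\varrho}$;
- the $\gamma_k$-weighted mean of $\|n^k\|$ over the block is at most $R$.

Extend $\mathbf E_g+\psi_1$ and $\mathbf E_h+\psi_2$ from $\mathbb B_r$ to convex $L_1$-Lipschitz functions $g_0$ and $\tilde h$ on $\mathbb R^d$. Put $\tilde g=g_0+R\operatorname{dist}(\cdot,X)$ and $L=L_1+R$. Then $\Phi=\tilde g-\tilde h$ on $X\cap\mathbb B_r$.

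Consider such a block $B$, with initial iterate $y$ and duration $\tau_B=\sum_{k\in B}\gamma_k$. Lemma 2.2 and (1) give

$$V(x^k)+p^k\in\partial_{2L_1\delta_j}g_0(y)-\partial_{2L_1\delta_j}\tilde h(y)\qquad(k\in B).$$

Here we extend the four convex summands separately, and take $L_1$ to be the sum of their Lipschitz constants.

The weighted mean $\bar n$ of the vectors $n^k$ satisfies $\|\bar n\|\le R$ and $\langle\bar n,z-y\rangle\le R\delta_j$ for all $z\in X$. It is therefore an $R\delta_j$-subgradient of $R\operatorname{dist}(\cdot,X)$ at $y$. Summing (8), the displacement over $B$ equals

$$-\tau_B(u_B-w_B)-E_B,\qquad u_B\in\partial_{2L\delta_j}\tilde g(y),\quad w_B\in\partial_{2L\delta_j}\tilde h(y).$$

Now take any run of consecutive blocks in epoch $j$. Apply Lemma 2.5 to their endpoints with $\delta=2\delta_j$, using exact subgradients at the last point. The resulting partition has total error

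$$O\big(\delta_j\,2^{j(1-1/(12d))}\big)=O\big(8^{j(1-\varrho-1/(36d))}\big),\tag{11}$$

which is summable in $j$.

Over an interval $I$ of this partition, of duration $\tau$, the displacement is $z=-\tau\nu-E$. Here $\nu\in U_I-W_I$, and $E$ is the sum of the corresponding vectors $E_B$. Since $\|\nu\|\le2L$, the increment $\Delta\Phi$ over $I$ satisfies

$$\begin{aligned}\Delta\Phi+2\eta\|z\|&\le\operatorname{err}(I)-\tau\|\nu\|^2+2\eta\tau\|\nu\|+(2L+2)\|E\|\\&\le\operatorname{err}(I)+\eta^2\tau+(2L+2)\|E\|.\end{aligned}$$

Finally, the steps from $k$ to $l$ consist of at most two incomplete blocks and at most one run of complete blocks per epoch. An incomplete block of epoch $j$ contributes at most $(2L+2)\delta_j$ to $\Delta\Phi+2\eta\|z\|$. Add these estimates and use the triangle inequality. By (11), Lemma 3.3(b) and $\delta_j\to0$, the accumulated error tends to zero as $k\to\infty$, uniformly in $l$ and $\eta$. ∎

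#### 3.1.2 Proof of Theorem 3.1

The sequence $\Phi(x^k)$ is bounded. Taking $\eta=0$ in (10) gives $\limsup_l\Phi(x^l)\le\liminf_k\Phi(x^k)$, which proves assertion 1.

Inequality (10) now shows that the maximum in assertion 2 has upper limit at most $\eta T/2$ for every $\eta\in(0,1]$. This proves assertion 2.

For assertion 3, let $x^{k_i}\to\bar x$. Continuity of $\Phi$ on $X$ identifies $\Phi(\bar x)$. Let $l_i$ be the first index with $t_{l_i}-t_{k_i}\ge1$, which exists because $\varrho\le1$. By assertion 2,

$$\rho_i:=\max_{k_i\le k\le l_i}\|x^k-\bar x\|\to0.$$

Average (8) over $k_i\le k<l_i$ with weights $\gamma_k$, and denote the averages by bars. Lemma 3.3(c) gives $\bar V_i+\bar p_i+\bar n_i\to0$.

The maps $D$ and $\partial\psi_0$ are upper semicontinuous with compact convex values. Along a subsequence, $\bar V_i$ therefore converges to a point of $D(\bar x)$, and $\bar p_i$ to a point of $\partial\psi_0(\bar x)$. Hence $\bar n_i$ converges as well.

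By (9) and Lemma 3.3(c), the averages of $\|n^k\|$ are bounded. Thus $\langle\bar n_i,z-\bar x\rangle\le C\rho_i$ for all $z\in X$, and the limit of $\bar n_i$ belongs to $N_X(\bar x)$. ∎

**Remark 3.5.** Compared with the subsequential theorem of [3], Theorem 3.1 allows a larger class of integrands, uses one sample per iteration and needs no function values. On the other hand, [3] allows any lower semicontinuous prox-bounded regularizer and obtains the stronger proximal form of stationarity. Convergence of the whole sequence cannot be expected at our level of generality, since without the KL property it fails even for gradient descent on smooth functions [1].

## 4 Sharpness and convergence rates

### 4.1 Failure of convergence for longer stepsizes

**Theorem 4.1.** *Let $\frac12\le\varrho<1$ and $d\ge10+\frac{16}{1-\varrho}$, and let $(\gamma_k)$ satisfy (7). There are a DC function $f$ on $\mathbb R^d$ and a bounded sequence $(x^k)$ such that:*

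1. *$f$ is continuously differentiable near every $x^k$, and $x^{k+1}=x^k-\gamma_k\nabla f(x^k)$;*
2. *$f(x^k)$ takes each of the values $0$ and $1$ infinitely often;*
3. *some accumulation point $\bar x$ satisfies $0\notin\partial f(\bar x)$.*

In particular, in every dimension $d\ge43$, the conditions $\sum\gamma_k=\infty$ and $\sum\gamma_k^2<\infty$ do not guarantee stationarity of the accumulation points.

The construction has two parts. First, small errors make the gradient method cycle on a smooth function that violates the Sard condition. Second, additional coordinates, which turn like the hands of a clock, allow a DC function to supply these errors as part of its exact gradient.

#### 4.1.1 Technical results for Theorem 4.1

We identify $\mathbb C$ with $\mathbb R^2$. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide constants independent of the iteration indices. The first lemma is a form of the standard convex interpolation argument; see [20].

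**Lemma 4.2.** *Let $(x^k,f_k,v^k)$ be a bounded sequence, finite or infinite. Let $G:\mathbb R^d\to\mathbb R$ be convex and smooth near every $x^k$, and put*

$$\mathcal D_{jk}:=G(x^j)-G(x^k)-\langle\nabla G(x^k),x^j-x^k\rangle.$$

*Suppose that $\inf_{k\ne j}\mathcal D_{jk}>0$ for each $j$, and that*

$$|f_j-f_k-\langle v^k,x^j-x^k\rangle|\le\tfrac12\mathcal D_{jk}\qquad\text{for all }j,k.$$

*Define $h=\sup_kh_k$, where $h_k(x)=G(x^k)-f_k+\langle\nabla G(x^k)-v^k,x-x^k\rangle$. Then $G-h$ is DC, is smooth near each $x^k$, and has value $f_k$ and gradient $v^k$ there.*

*Proof.* The affine functions $h_k$ have bounded coefficients, so $h$ is convex and Lipschitz. The hypothesis gives

$$h_j(x^j)-h_k(x^j)\ge\tfrac12\mathcal D_{jk}.\tag{12}$$

Hence $h=h_j$ near $x^j$. ∎

For the rest of this subsection, set

$$q=\Big\lfloor\frac8{1-\varrho}\Big\rfloor+1,\qquad b=\frac1q,\qquad\text{so that }8b<1-\varrho\le\varrho.$$

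The next lemma uses Whitney's phenomenon [21] of a function that is nonconstant on an arc of critical points. The arc is of the type used by Assouad [2].

**Lemma 4.3.** *There are a function $F:\mathbb R^7\to\mathbb R$ with Lipschitz gradient and a bounded sequence satisfying*

$$z^{k+1}=z^k-\gamma_k\big(\nabla F(z^k)+a^k\big),\qquad\|a^k\|\lesssim k^{-4b},$$

*such that $F(z^k)$ equals each of $0$ and $1$ infinitely often, and $\nabla F(\bar z)\ne0$ at some accumulation point $\bar z$.*

*Proof.* Let $\mathbf e_0,\mathbf e_1,\mathbf e_2$ be the standard basis of $\mathbb C^3$, and define

$$\zeta(s)=\sum_{n\ge0}10^{-n}\exp(\mathrm i\,100^ns)\,\mathbf e_{n\bmod3},\qquad s\in[0,1].$$

Suppose that $\delta=|s-s'|\in(100^{-n-1},100^{-n}]$. The $l$-th term changes by at most $\min\{2\cdot10^{-l},10^l\delta\}$ between $s$ and $s'$. The $n$-th term changes by at least $0.9\cdot10^n\delta$, while the other terms in the same coordinate change by at most $0.3\cdot10^n\delta$ in total. Hence

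$$\|\zeta(s)-\zeta(s')\|\asymp|s-s'|^{1/2}.\tag{13}$$

Place this arc in $\mathbb R^6\times\{0\}$. Join $\zeta(1)$ to $\zeta(0)$ by the semicircle that has this chord as diameter and rises in the seventh coordinate. Parametrize the semicircle by its angle $\vartheta\in[0,\pi]$.

At $\zeta(s)$, prescribe the value $s$ and the gradient $0$. On the semicircle, prescribe the value $(1+\cos\vartheta)/2$ and its tangential gradient. The two prescriptions agree at the endpoints.

Condition (2) holds on the arc by (13), and on the semicircle by smoothness. Now let $z$ lie on the semicircle and $z'$ on the arc. The endpoint nearest to $z$ is within $\sqrt2\,z_7\le\sqrt2\|z-z'\|$ of $z$, so (2) follows by passing through that endpoint. Let $F$ be the resulting extension.

The sequence starts at $\zeta(0)$ and runs in laps. For a lap starting at index $K$, put $\eta=1/\lceil K^{4b}\rceil$.

- First follow the polygon with vertices $\zeta(i\eta^2)$, $0\le i\le\eta^{-2}$, advancing by arclength $\eta\gamma_k$ at step $k$.
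- Then return along the semicircle, advancing by arclength $\gamma_k(\|\nabla F(z^k)\|+\eta)$.

Shorten the last step of each part so that it lands on the endpoint, and define $a^k$ by the recursion in the statement.

By (13), the polygon has edges of length $O(\eta)$. Thus $\nabla F$ and $a^k$ are $O(\eta)$ on it. On the semicircle, $-\nabla F$ is tangent and points in the direction of travel, so $\|a^k\|\lesssim\eta+\gamma_k$. This also holds for the shortened step, because there $\|\nabla F(z^k)\|\lesssim\gamma_k$.

A lap has length $O(1/\eta)$, so it ends once the stepsizes add up to $O(\eta^{-2})=O(K^{8b})$. Since $8b<1-\varrho$, this happens by an index $O(K)$. Therefore $\|a^k\|\lesssim k^{-4b}$. The midpoint of the semicircle is the required accumulation point. ∎

**Lemma 4.4.** *For the sequences of Lemma 4.3, there are points $y^k\to0$ in $\mathbb R\times\mathbb C^q$ and a DC function $H(z,y)$, smooth near each $x^k=(z^k,y^k)$, such that*

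$$H(x^k)=0,\qquad\nabla H(x^k)=v^k:=\Big(a^k,\ \frac{y^k-y^{k+1}}{\gamma_k}\Big).$$

*At every accumulation point of $(x^k)$, all Clarke subgradients of $H$ have zero $z$-component.*

*Proof.* Set $y_0^k=k^{-b}$. For $1\le i\le q$, set

$$y_i^k=r_i(k)\exp\Big(\mathrm i\sum_{l<k}l^{-ib}\Big),\qquad r_i(k)=k^{-2b}\min\{1,k^{ib-\varrho}\}.$$

Since $ib\le1$, we have

$$|y_i^{k+1}-y_i^k|\lesssim r_i(k)k^{-ib}\le k^{-2b-\varrho},\qquad|y_0^{k+1}-y_0^k|\lesssim k^{-1-b}.\tag{14}$$

In particular, $\|v^k\|\lesssim k^{-2b}$. For $G(z,y)=y_0^2+\sum_{i=1}^q|y_i|$, the quantities of Lemma 4.2 are

$$\mathcal D_{jk}=(j^{-b}-k^{-b})^2+\sum_{i=1}^qr_i(j)(1-\cos\phi_i),$$

where $\phi_i$ is the angle turned by the $i$-th coordinate between the indices $j$ and $k$. The first term shows that $\inf_{k\ne j}\mathcal D_{jk}>0$. We claim that

$$|\langle v^k,x^j-x^k\rangle|\lesssim\mathcal D_{jk}.\tag{15}$$

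Put $n=|j-k|$. If $n>k/2$, then $\mathcal D_{jk}\gtrsim k^{-2b}$, and (15) follows because the sequence is bounded.

Suppose that $1\le n\le k/2$, and put $\tau=\min\{1,nk^{-\varrho}\}$. We have $\|z^j-z^k\|\lesssim\tau$, and (14) gives $|y_i^j-y_i^k|\lesssim k^{-2b}\tau$ for $i\ge1$. Since $n\le k\tau$, the coordinate $y_0$ contributes $O(k^{\varrho-1-2b}\tau)$ to the inner product. The left-hand side of (15) is thus $O(k^{-4b}\tau)$.

Now choose $i\in\{1,\dots,q\}$ with $k^{(i-1)b}\le n\le k^{ib}$. Then $\frac23k^{-b}\le|\phi_i|\le2$ and $r_i(j)\gtrsim k^{-2b}\tau$. Hence $\mathcal D_{jk}\gtrsim k^{-4b}\tau$, which proves (15).

Multiply $G$ by a large constant, and apply Lemma 4.2 with $f_k=0$ to obtain $H=G-h$.

Let $\bar x$ be an accumulation point. For fixed $k$, letting $j\to\infty$ along a subsequence in (12) gives $h(\bar x)>h_k(\bar x)$. For every $K$, we therefore have $h=\sup_{k\ge K}h_k$ near $\bar x$. Since $G$ does not depend on $z$, the function $H$ is $O(K^{-4b})$-Lipschitz in $z$ there. Letting $K\to\infty$ proves the last assertion. ∎

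#### 4.1.2 Proof of Theorem 4.1

Take $f(z,y)=F(z)+H(z,y)$. It has $2q+8\le d$ variables, and we let it be constant in any remaining ones. Lemmas 4.3 and 4.4 give

$$\nabla f(x^k)=\frac{x^k-x^{k+1}}{\gamma_k},\qquad f(x^k)=F(z^k).$$

At the accumulation point $(\bar z,0)$, every Clarke subgradient of $f$ has $z$-component $\nabla F(\bar z)\ne0$. ∎

### 4.2 Finite-horizon estimates

We now quantify how far the subgradient method is from being a descent method. To isolate the effect of nonsmoothness, we take an exact oracle and a constant stepsize.

**Theorem 4.5.** *There are absolute constants $c,C>0$ with the following properties. Let $N\ge21$ and $L,\gamma>0$.*

1. *Let $f=g-h$, with $g,h$ convex and $L$-Lipschitz on $\mathbb R^d$. If $x^{k+1}=x^k-\gamma v^k$ and $v^k\in\partial g(x^k)-\partial h(x^k)$ for $0\le k<N$, then*

$$f(x^N)-f(x^0)+\frac{\|x^N-x^0\|^2}{2\gamma N}\le CL^2\gamma N\,\omega_d(N),\qquad\omega_d(N):=\min\Big\{d^2N^{-\frac1{12d}},\frac1{\ln^2N}\Big\}.$$

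2. *For every $d\ge2$, there are such a function and such a sequence, with $v^k=\nabla f(x^k)$, for which*

$$f(x^N)-f(x^0)\ge cL^2\gamma N\,\frac{N^{-2/\lfloor d/2\rfloor}}{\ln^2N}.$$

The bounds match up to an absolute constant when $d\ge\ln N$. In fixed dimension, they show that the best power saving is $N^{-\Theta(1/d)}$.

#### 4.2.1 Preliminaries of Theorem 4.5

For $\lambda>0$, define $B_\lambda a(t)=\int_0^\infty\lambda e^{-\lambda s}a(t-s)\,ds$. On $L^2(\mathbb R;\mathbb R^d)$, this operator has Fourier symbol $\lambda/(\lambda+\mathrm i\omega)$. Such filters are classical in the theory of Zames–Falb multipliers [22]. We average them over many time scales.

Put $J=\frac13\ln N\ge1$ and $\lambda(s)=N^{-1/3}e^{-s}$. Let $S$ and $A$ be the symmetric and antisymmetric parts of

$$\int_0^JB_{\lambda(s)}\,\frac{2s}{J^2}\,ds.$$

**Lemma 4.6.** *Every $a\in L^2(\mathbb R;\mathbb R^d)$ satisfies $\|Aa\|^2\le128J^{-2}\langle a,Sa\rangle$.*

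*Proof.* At the frequency $|\omega|=N^{-1/3}e^{-\tau}$, the symbols satisfy

$$\hat S=\frac2{J^2}\int_0^J\frac{s\,ds}{1+e^{2(s-\tau)}},\qquad|\hat A|\le\frac2{J^2}\int_0^Jse^{-|s-\tau|}\,ds.$$

If $\tau\ge1$, put $\tau'=\min\{\tau,J\}$. Then $\hat S\ge\tau'^2/(2J^2)$ and $|\hat A|\le8\tau'/J^2$. If $\tau\le1$, then $\hat S\ge e^{2\tau-2}/(2J^2)$ and $|\hat A|\le2e^\tau/J^2$. In both cases $|\hat A|^2\le128J^{-2}\hat S$, and Plancherel's theorem concludes the proof. ∎

#### 4.2.2 Proof of Theorem 4.5

Replacing $f$ by $f(L\gamma\,\cdot)/(L^2\gamma)$ shows that each assertion need only be proved for one pair $(L,\gamma)$. For assertion 1, take $L=\gamma=1$ and write $v^k=u_k-w_k$ with $u_k\in\partial g(x^k)$ and $w_k\in\partial h(x^k)$.

*The bound in fixed dimension.* Apply Lemma 2.5 with $\delta=2$. On each interval $[a,b]$ of the partition, choose $\nu=(x^a-x^b)/(b-a)$, which is the mean of the vectors $v^k$. This gives

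$$f(x^b)-f(x^a)+\frac{\|x^b-x^a\|^2}{b-a}\le\operatorname{err}([a,b]).$$

Summing and applying the Cauchy–Schwarz inequality yields the first bound.

*The dimension-free bound.* Let $x(t)$ interpolate the iterates linearly and be constant outside $[0,N]$. Let $u,w,v$ be the corresponding step functions, set to zero outside $[0,N)$. Then $x'=-v$. By (1), $u(t)\in\partial_4g(x(t))$ and $w(t)\in\partial_4h(x(t))$ on $[0,N)$.

We have $(B_\lambda a)'=\lambda(a-B_\lambda a)=B_\lambda a'$ for Lipschitz $a$. The subgradient inequality therefore gives

$$\big(B_\lambda(g\circ x)\big)'(t)\le-\langle u(t),B_\lambda v(t)\rangle+4\lambda\qquad(0\le t<N).$$

Moreover, $B_\lambda(g\circ x)$ equals $g(x^0)$ at time $0$ and is within $2/\lambda$ of $g(x^N)$ at time $N$. Integrate, and argue in reversed time for $h$. With inner products in $L^2$, we obtain

$$\begin{aligned}g(x^N)-g(x^0)&\le-\langle u,B_\lambda v\rangle+4\lambda N+2/\lambda,\\h(x^N)-h(x^0)&\ge-\langle w,B_\lambda^*v\rangle-4\lambda N-2/\lambda.\end{aligned}$$

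Subtract, and average over $\lambda(s)\in[N^{-2/3},N^{-1/3}]$. Lemma 4.6 and $\|u+w\|^2\le4N$ give

$$\begin{aligned}f(x^N)-f(x^0)&\le-\langle v,Sv\rangle-\langle u+w,Av\rangle+12N^{2/3}\\&\le-\tfrac12\langle v,Sv\rangle+256N/J^2+12N^{2/3}.\end{aligned}$$

The real part of the symbol of $B_\lambda$ equals its squared modulus. Hence

$$\langle v,B_\lambda v\rangle=\|B_\lambda v\|^2\ge\frac{\|B_\lambda x(N)-x^0\|^2}N\ge\frac{\|x^N-x^0\|^2}N-\frac8\lambda.$$

Averaging gives $\langle v,Sv\rangle\ge\|x^N-x^0\|^2/N-8N^{2/3}$, which completes assertion 1.

*The lower bound.* Put $q=\min\{\lfloor d/2\rfloor,\lceil\ln N\rceil\}$, $m=N^{1/q}$ and $\sigma=1/(12qm)$. In $\mathbb C^q$, take $G(x)=\sum_i|x_i|$ and

$$x^k=\big(\sigma m^i\exp(\mathrm ik/m^i)\big)_{i=1}^q,\qquad v^k=x^k-x^{k+1},\qquad f_k=q\sigma^2k.$$

For $1\le n=|j-k|\le N$, choose $i$ with $m^{i-1}\le n\le m^i$. Then

$$\mathcal D_{jk}\ge\sigma m^i\big(1-\cos(n/m^i)\big)\ge\frac{\sigma n}{3m}.$$

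Since $\|v^k\|\le\sigma\sqrt q$, we also have

$$|f_j-f_k-\langle v^k,x^j-x^k\rangle|\le2q\sigma^2n=\frac{\sigma n}{6m}.$$

Lemma 4.2, applied for $0\le k\le N$, gives an example with $\gamma=1$ and $L=2\sqrt q$. Its increase is $q\sigma^2N=L^2N/(576q^2m^2)$. Since $m\le\max\{e,N^{1/\lfloor d/2\rfloor}\}$, assertion 2 follows. ∎

**Remark 4.7.** Suppose that $f$ is bounded below, and run $K$ steps with $v^k\in\partial f(x^k)$, where $N$ divides $K$. Summing assertion 1 over consecutive windows of $N$ steps shows that the mean $\bar v$ over some window satisfies

$$\|\bar v\|^2\le\frac{2(f(x^0)-\inf f)}{\gamma K}+2CL^2\omega_d(N).$$

The vector $\bar v$ is a convex combination of Clarke subgradients taken within distance $2L\gamma N$ of an iterate. This is a Goldstein stationarity rate for the unmodified method which, unlike those in [8], does not depend on a stratification. Specially designed randomized methods attain much faster rates [23].

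## 5 Conclusion

For DC integrands, the single-sample proximal stochastic subgradient method needs no geometric assumption on the expected cost. With stepsizes of order $1/k$, the values converge and all accumulation points are stationary along almost every bounded trajectory, whatever the distribution. In dimension $d$, the interval of exponents next to $1$ for which this holds has length of order $1/d$.

Three questions remain open here. First, the constants $1/36$ and $16$ do not match, so the exact critical exponent is not determined. Second, the counterexample is a general DC function with an exact oracle, and we do not know whether the same failure occurs for a fixed ReLU architecture with sampled gradients. Third, Theorem 3.1 does not cover the discontinuous regularizers and nonconvex constraints allowed in [3].
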